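# Optimal Cycle Slip Rates for the Tracking of a Brownian Phase in White Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cycle slips limit the performance of phase tracking systems, and a Brownian phase observed in white Gaussian noise is the benchmark model for studying them. The slip rate of the phase-locked loop in this model has been known since 1963. For the best possible estimator only formal calculations have been available, and they predict a gain of up to 12 dB over the loop. In this work we determine the optimal slip rate, including its constant, as the noise level $\varepsilon$ tends to zero. It is $\rho$ times the rate of the first-order loop, where
$$\rho=\Big(\frac2\pi\,\sin\frac{\pi(\sqrt5-1)}{2}\Big)^{1/2}=0.7702\ldots,$$
and it is the same for causal and non-causal estimators. In particular, the gain in decibels tends to zero. We also prove that the minimal mean squared error for the unwrapped phase grows at the asymptotic rate $\pi^2\rho\, e^{-2/\varepsilon}$. Both limits are approached by explicit causal estimators, which correct the loop each time it comes close to its unstable point.

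## 1 Introduction

A receiver that follows the phase of a noisy carrier makes two kinds of error. The first consists of small fluctuations, which linear filtering describes well. The second consists of rare jumps by a full cycle, called cycle slips. Slips are never undone, so they govern the error over long periods, and they are responsible for the threshold effect in angle demodulation.

In this work, we consider the smallest slip rate that any estimator can achieve for a Brownian phase. The standard estimator is the first-order phase-locked loop, which is the steady-state extended Kalman filter of the model (Snyder (1969)). Its stationary error law goes back to Tikhonov (see Tikhonov (1965)), and Viterbi (1963) computed its mean time between slips, which is asymptotic to $\pi e^{2/\varepsilon}$ in our normalization. Singular perturbation methods for other loops were developed by Bobrovsky and Schuss (1982). The book of Schuss (2012) surveys the subject.

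Much less is known about optimal estimators. Bucy and Mallinckrodt (1973) and Macchi and Scharf (1981) studied numerical algorithms designed to improve on the loop. The small noise theory of Picard (1986) describes the ordinary fluctuations of optimal filters, and Pardoux and Zeitouni (2004) obtained quenched large deviations for a filter on a fixed time interval. Neither gives a slip rate. The closest works are those of Ezri, Bobrovsky and Schuss (2008) and Fischler and Schuss (2007). The former derived, by a formal argument, a mean time to lose lock of exponential order $e^{8/\varepsilon}$ for the minimum noise energy smoother, which amounts to a gain of 12 dB. The latter argued that the minimum noise energy filter maximizes this time among causal filters, and put its potential gain at the same 12 dB. We know of no rigorous determination of the optimal slip rate in the literature.

Our objective is to find this rate together with its constant. The results, stated precisely in Theorems 6.1 and 6.2, are as follows.

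| | First-order loop | Best estimator |
|---|---|---|
| Slips per unit time | $\pi^{-1}e^{-2/\varepsilon}$ | $\rho\,\pi^{-1}e^{-2/\varepsilon}$ |
| Growth rate of the mean squared error | $4\pi e^{-2/\varepsilon}$ | $\pi^2\rho\, e^{-2/\varepsilon}$ |

Thus the loop is not optimal, but it slips only about $1.298$ times as often as the best estimator. The exponent $8$ cannot be attained (see Remark 6.1).

The proof uses the loop as a system of coordinates. Occasionally its error climbs to $\pi$ or to $-\pi$, and the two events produce almost the same observations. The loop then chooses the wrong cycle half of the time. We show that the data collected during the climb carry a bounded amount of information about its direction, and that this information is described by an explicit Gaussian experiment with Hellinger affinity $\rho$. Three classical ideas enter: the reversal of the drift along a most likely exit path (Freidlin and Wentzell (1984)), the reduction of estimation to binary decisions (Ziv and Zakai (1969)), and the passage to a limit experiment (Le Cam (1986)).

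Section 2 introduces the model and three lemmas about the loop. Section 3 solves the limit experiment. The lower bound is proved in Section 4, and the estimators that attain it are constructed in Section 5. Section 6 contains the main theorems. The proofs of the lemmas are collected in the appendix.

## 2 Phase Estimators and Preliminary Results

### 2.1 Framework and Estimators

The phase $\theta$ and the complex observation $Y$ are given by
$$\theta_t=\theta_0+\sqrt\varepsilon\,W_t,\qquad dY_t=e^{i\theta_t}dt+\sqrt\varepsilon\,dB_t. \tag{2.1}$$
Here $W$, $\operatorname{Re}B$ and $\operatorname{Im}B$ are independent standard Brownian motions. The initial phase is independent of them and has density
$$\mu(z)=\frac{e^{\cos z/\varepsilon}}{2\pi I_0},\quad z\in(-\pi,\pi],\qquad I_0:=I_0(1/\varepsilon)\sim e^{1/\varepsilon}\sqrt{\varepsilon/2\pi}.$$
This choice starts the loop in its steady state. A model with arbitrary amplitude and noise intensities reduces to (2.1) by rescaling time and $Y$.

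An *estimator* is a family $(\tilde\theta_t)$ of real measurable functions of the whole record $Y$. It is *causal* if $\tilde\theta_t$ depends only on $(Y_u)_{u\le t}$. We use three criteria:
$$p_\varepsilon(T)=\inf_{\tilde\theta}\mathbb P(|\tilde\theta_T-\theta_T|\ge\pi),\qquad \mathcal T_\varepsilon(L)=\sup_{\tilde\theta}\mathbb E\,\tau_L,\qquad V_\varepsilon(T)=\inf_{\tilde\theta}\mathbb E(\tilde\theta_T-\theta_T)^2,$$
where $\tau_L$ is the first of the times $L,2L,\dots$ at which $|\tilde\theta-\theta|\ge\pi$. These are the minimal slip probability, the maximal mean time to lose lock, and the minimal mean squared error.

We write $\lambda=e^{-2/\varepsilon}$ and $\kappa=\log(1/\varepsilon)$. The integer nearest to $z/2\pi$ is $n(z)$, and $\langle z\rangle=|z-2\pi n(z)|$. The standard normal distribution function is $\Phi$. Positive constants $C,c$ do not depend on $\varepsilon$, and limits are taken as $\varepsilon\to0$ unless stated otherwise.

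### 2.2 The Phase-Locked Loop

Define the loop $\hat\theta$, its in-phase output $\xi$ and its error $\varphi$ by
$$d\hat\theta_t=\operatorname{Im}(e^{-i\hat\theta_t}dY_t),\qquad d\xi_t=\operatorname{Re}(e^{-i\hat\theta_t}dY_t),\qquad \varphi=\theta-\hat\theta,$$
with $\hat\theta_0=\xi_0=0$. Since $dY=e^{i\hat\theta}(d\xi+i\,d\hat\theta)$, observing $Y$ is equivalent to observing $(\xi,\hat\theta)$.

Let $\beta+i\beta'=\int e^{-i\hat\theta}dB$, $U=(W-\beta')/\sqrt2$ and $U'=(W+\beta')/\sqrt2$. By Lévy's theorem, $U,U',\beta$ are independent standard Brownian motions, and
$$\begin{aligned}
d\varphi&=-\sin\varphi\,dt+\sqrt{2\varepsilon}\,dU,\\
d\hat\theta&=\tfrac12(\sin\varphi\,dt-d\varphi)+\sqrt{\varepsilon/2}\,dU',\\
d\xi&=\cos\varphi\,dt+\sqrt\varepsilon\,d\beta .
\end{aligned}\tag{2.2}$$
Hence $\varphi$ modulo $2\pi$ is a stationary reversible diffusion with law $\mu$. The system is invariant in law under the *reflection* $(\varphi,\hat\theta,\xi)\mapsto(-\varphi,-\hat\theta,\xi)$.

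A *functional of an interval* means a function of $\varphi$ modulo $2\pi$ and of the increments of $(\varphi,\xi,\hat\theta)$ on that interval. By the Markov property, functionals of non-overlapping intervals are conditionally independent given the values of $\varphi$ modulo $2\pi$ at the endpoints.

The scale function $g(z)=I_0^{-1}\int_0^z e^{-\cos u/\varepsilon}du$ is odd, satisfies $g(z+2\pi)=g(z)+2\pi$, and differs from $z$ by at most $\pi$. The variance formula in (a) below is that of Lifson and Jackson (1962).

**Lemma 2.1.** *The following hold for small $\varepsilon$.*

*(a) $M_t=g(\varphi_t)-g(\varphi_0)$ is a martingale, and $\mathbb EM_T^2=2\varepsilon T/I_0^2\sim4\pi\lambda T$. Moreover, $\mathbb E(g(\varphi_t)-2\pi n(\varphi_t))^2\le\pi^2\lambda$, and $g(\pi+\sqrt\varepsilon x)-2\pi\Phi(x)\to0$ uniformly in $|x|\le\pi/\sqrt\varepsilon$.*

*(b) If $F,F'$ are functionals of intervals separated by a gap of length $t$, then $|\operatorname{Cov}(F,F')|\le e^{-\varepsilon t/5}\|F\|_2\|F'\|_2$. If $F,F'\ge0$ and $t\ge\varepsilon^{-3}$, then $|\operatorname{Cov}(F,F')|\le e^{-1/(6\varepsilon^2)}\,\mathbb EF\,\mathbb EF'$.*

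*(c) $\exp(-t-\cos\varphi_t/\varepsilon)$ is a supermartingale.*

### 2.3 The Loop Near Its Unstable Point

The most likely path from $0$ to $\pi$ is
$$\alpha(t)=2\arctan e^t,\qquad \alpha'=\sin\alpha=\operatorname{sech}t,\qquad\cos\alpha=-\tanh t .$$
For $r$ in a compact subset of $(0,\infty)$, define $S$ by $2e^{-S}=r\sqrt\varepsilon$, and let $I=[-2S,S]$. The *window at time* $t\ge2S$ is $t+I$. Inside a window we move the time origin to $t$, and we subtract from $\varphi$ the multiple of $2\pi$ that makes $\varphi_0\in(-\pi,\pi]$. We also put $v_u=(\hat\theta_u-\hat\theta_0)/\sqrt\varepsilon$.

Let $Q_z$ be the law under which $v,w,\beta$ are independent two-sided standard Brownian motions and, for $t\in\mathbb R$,
$$\varphi_t=z+\int_0^t\sin\varphi_u\,du+\sqrt\varepsilon(w_t-v_t),\qquad \xi_t-\xi_0=\int_0^t\cos\varphi_u\,du+\sqrt\varepsilon\beta_t .$$
Set
$$H=\exp\Big(\frac{1+\cos\varphi_S}{\varepsilon}+\int_0^S(1+\cos\varphi_t)\,dt\Big),\qquad a_\varepsilon=\frac{e^{-1/\varepsilon-S}}{2\pi I_0}\sim\frac{\lambda r}{2\sqrt{2\pi}} .$$

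**Lemma 2.2.** *For every integrable functional $F$ of a window,*
$$\mathbb EF=a_\varepsilon\int_{-\pi}^{\pi}\mathbb E^{Q_z}[FH]\,dz .$$
*If $F$ is a functional of $[0,S]$, then $\mathbb E[F\mid\varphi_0=z]=e^{-(1+\cos z)/\varepsilon-S}\,\mathbb E^{Q_z}[FH]$.*

Next, fix $s\in\mathbb R$ and consider the fluctuations
$$\psi_t=\frac{\varphi_t-\alpha(t-s)}{\sqrt\varepsilon},\qquad \eta_t=\frac1{\sqrt\varepsilon}\Big(\xi_t-\xi_0-\int_0^t\cos\alpha(u-s)\,du\Big).$$
We compare them with the *linear model*
$$\begin{aligned}
\psi_t&=\operatorname{sech}(t-s)\Big\{\psi_0\cosh s+\int_0^t\cosh(u-s)\,(dw_u-dv_u)\Big\},\\
d\eta_t&=-\operatorname{sech}(t-s)\,\psi_t\,dt+d\beta_t .
\end{aligned}\tag{2.3}$$

**Lemma 2.3.** *Let $z=\alpha(-s)+\sqrt\varepsilon\psi_0$. The laws of $(v,\psi,\eta)$ on $I$ under $Q_z$ and under (2.3) differ by at most $C\sqrt{\varepsilon S}\,(1+\psi_0^2)$ in total variation. Under (2.3),*
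$$\sup_{t\in I}|\psi_t-\psi_0\cosh s\operatorname{sech}(t-s)|=O_P(S^{1/4}),$$
*uniformly in $\psi_0$.*

## 3 The Limit Experiment

In this section we consider (2.3) on the whole line with $s=0$. The observation is $(v,\eta)$, and the task is to distinguish its law from that of $(-v,\eta)$. We write $\eta(f)=\int f\,d\eta$, and similarly for the other processes.

#### Step 1. Removing the initial value

The value $\psi_0$ enters $d\eta$ only through the term $-\psi_0\operatorname{sech}^2t\,dt$. If $f\in L^2(\mathbb R)$ is orthogonal to $\operatorname{sech}^2$, Fubini's theorem gives
$$\eta(f)=\beta(f)-w(\mathcal Kf)+v(\mathcal Kf),\qquad \mathcal Kf(u)=\cosh u\int_u^\infty f(t)\operatorname{sech}^2t\,dt. \tag{3.1}$$

#### Step 2. Diagonalization

Let $q_k$, $k\ge0$, be the orthonormal polynomials for the weight $1-x^2$ on $(-1,1)$. These are Gegenbauer polynomials, and they satisfy (Szegő (1975), Section 4.7)
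$$\big((1-x^2)^2q_k'\big)'=-k(k+3)(1-x^2)\,q_k. \tag{3.2}$$
The substitution $x=\tanh t$ shows that the functions $f_k(t)=\operatorname{sech}^2t\;q_k(\tanh t)$ form an orthonormal basis of $L^2(\mathbb R)$, with $f_0$ proportional to $\operatorname{sech}^2$.

For $k\ge1$ put $\sigma_k=(k(k+3))^{-1/2}$. Integrating (3.2) gives $\mathcal Kf_k(u)=\sigma_k^2\operatorname{sech}^3u\;q_k'(\tanh u)$. A further integration by parts yields
$$\int\mathcal Kf_k\,\mathcal Kf_l\,du=\sigma_k^2\sigma_l^2\int_{-1}^1(1-x^2)^2q_k'q_l'\,dx=\sigma_k^2\,1_{\{k=l\}} .$$
The functions $e_k=\mathcal Kf_k/\sigma_k$ are therefore orthonormal. By (3.1), the pairs $(v_k,\eta_k)=(v(e_k),\eta(f_k))$, $k\ge1$, are independent, with
$$v_k\sim N(0,1),\qquad \eta_k\mid v_k\sim N(\sigma_kv_k,\,1+\sigma_k^2).$$
Let $P^+$ be the law of this sequence, and $P^-$ its image under $v\mapsto-v$. The log-likelihood ratio of $P^+$ to $P^-$ on the first $m$ pairs is
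$$\ell_m=\sum_{k=1}^m\frac{2\sigma_kv_k\eta_k}{1+\sigma_k^2}. \tag{3.3}$$

#### Step 3. The Hellinger affinity

Conditioning on $v$, we find
$$\rho_m:=\mathbb E^{P^+}e^{-\ell_m/2}=\prod_{k=1}^m\mathbb E\exp\Big(-\frac{\sigma_k^2v_k^2}{2(1+\sigma_k^2)}\Big)=\prod_{k=1}^m\Big(\frac{k^2+3k+1}{k^2+3k+2}\Big)^{1/2}.$$
Let $\gamma=(\sqrt5-1)/2$, so that $\gamma(1+\gamma)=(1-\gamma)(2+\gamma)=1$ and $k^2+3k+1=(k+1-\gamma)(k+2+\gamma)$. Euler's product and reflection formulas give
$$\lim_{m\to\infty}\rho_m^2=\frac{\Gamma(2)\Gamma(3)}{\Gamma(2-\gamma)\Gamma(3+\gamma)}=\frac{2\sin\pi\gamma}{\pi}=\rho^2 .$$
By Kakutani's theorem, $P^+$ and $P^-$ are equivalent, and their Hellinger affinity is $\rho$.

One more coordinate $b\in\mathbb R$ will record the side on which the loop leaves its unstable point. The limit experiment is the pair of $\sigma$-finite measures
$$\Lambda^\pm=\frac1{4\pi}e^{\mp b/2}\,db\otimes P^\pm .$$
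For two measures $\nu^\pm$ with densities $p^\pm$, define
$$J_1(\nu^+,\nu^-)=\int\min(p^+,p^-),\qquad J_2(\nu^+,\nu^-)=\int\frac{p^+p^-}{p^++p^-}.$$
Both integrands are nondecreasing, concave, homogeneous of degree one and Lipschitz. Hence $J_i$ is Lipschitz in total variation. It does not decrease when the same map is applied to both measures, and it is unchanged by a common independent factor.

With $\ell=\log(dP^+/dP^-)$ we have $d\Lambda^\pm=(4\pi)^{-1}e^{\pm(\ell-b)/2}\,db\,\sqrt{dP^+dP^-}$. Since $\int e^{-|u|/2}du=4$ and $\int(2\cosh(u/2))^{-1}du=\pi$, we arrive at the following result.

**Proposition 3.1.** *The constants $R_i:=J_i(\Lambda^+,\Lambda^-)$ are $R_1=\rho/\pi$ and $R_2=\rho/4$.*

## 4 A Lower Bound for All Estimators

Suppose that $T/\kappa\to\infty$ and $\lambda T\to0$. Let $\tilde\theta$ be any function of $Y$, of $\varphi_0$, and of $\varphi_T$ modulo $2\pi$. The additional information will be useful in Section 6. We bound the risk of $\tilde\theta$ for the losses
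$$\mathcal L_1(u)=1_{\{|u|\ge\pi\}},\qquad\mathcal L_2(u)=\min(u^2/4\pi^2,1).$$

#### Step 1. Almost disjoint events

Fix $r,X>0$ and put $h=2(\kappa+\kappa^{2/3})\sqrt\varepsilon$. Consider the times $t_j=2S+jh$ whose windows lie in $[0,T]$. Their number is asymptotic to $T/h$. In the window at $t_j$, let $A_j^+$ be the event
$$|\varphi_0-\pi/2|\le\kappa\sqrt\varepsilon,\qquad\sup_{t\in I}|\varphi_t-\alpha(t)|\le h/2,\qquad|\varphi_S-\pi|\le X\sqrt\varepsilon .$$
Let $A_j^-$ be its reflection, and $A_j=A_j^+\cup A_j^-$. Write $\sqrt\varepsilon y$ and $\sqrt\varepsilon x$ for the representatives in $(-\pi,\pi]$ of $\varphi_{-2S}$ and $\varphi_S-\pi$.

Since $\int_0^\infty(1+\cos\alpha)\,dt=\log2$ and $Sh\to0$, we have, uniformly on $A_j^+$,
$$a_\varepsilon H=(1+o(1))\,\lambda D(x),\qquad D(x)=\frac{r\,e^{x^2/2}}{\sqrt{2\pi}}. \tag{4.1}$$
In particular, $\mathbb P(A_j)\le Ch\lambda$ by Lemma 2.2. We claim that
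$$\sum_{k>j}\mathbb P(A_j\cap A_k)=o(h\lambda). \tag{4.2}$$
Let $d=t_k-t_j$, and measure time from $t_j$.

- If $h\le d\le S$, then $A_j$ implies $\langle\varphi_d\rangle\ge\alpha(h)-h/2\ge\pi/2+h/2-h^3>\pi/2+\kappa\sqrt\varepsilon$. This excludes $A_k$.
- If $S<d\le3S$, then $A_j$ requires $\langle\varphi_S\rangle=\pi-o(1)$, while $A_k$ requires $\langle\varphi_S\rangle\le\pi/2+o(1)$. The events are again disjoint.
- If $3S<d\le\varepsilon^{-2}$, the windows do not overlap. On $A_k$, $\langle\varphi\rangle$ moves from $o(1)$ to $\pi-o(1)$ in time $3S$. Lemma 2.1(c) gives $\mathbb P(A_k\mid A_j)\le e^{-1/\varepsilon}$, and there are only polynomially many such $k$.
- If $d>\varepsilon^{-2}$, Lemma 2.1(b) gives $\mathbb P(A_j\cap A_k)\le\mathbb P(A_j)^2+e^{-\varepsilon(d-3S)/5}\mathbb P(A_j)$.

Summing these bounds and using $\lambda T\to0$ proves (4.2).

#### Step 2. Reduction to a binary decision

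Fix a window and let $O=(v,\eta,y,x)$, where $\eta$ is defined with $s=0$. Let $\nu^\pm$ be the law of $O$ restricted to $A_j^\pm$. Let $O'$ consist of the path of $(\varphi,\xi,\hat\theta)$ before the window and of its increments after the window. The conditional law of $O'$ given the window depends only on $(y,x)$.

Both $\tilde\theta$ and $\theta_T-(\varphi_S-\varphi_{-2S})$ are functions of $(O,O')$. On $A_j^\pm$ we have $\varphi_S-\varphi_{-2S}=\pm\pi+\sqrt\varepsilon(x-y)$. Thus, given $(O,O')$, the two events lead to values of $\theta_T$ that differ by $2\pi$. The infimum over $u$ of $p^+\mathcal L_i(u)+p^-\mathcal L_i(u+2\pi)$ is the integrand of $J_i$. Therefore
$$\mathbb E[\mathcal L_i(\tilde\theta-\theta_T);A_j]\ge J_i(\nu^+,\nu^-). \tag{4.3}$$

#### Step 3. Passage to the limit experiment

The measure $\nu^-$ is the image of $\nu^+$ under $(v,\eta,y,x)\mapsto(-v,\eta,-y,-x)$. Let $\Pi$ be the law of $O$ in the linear model with $s=0$ and $\psi_0$ uniform on $[-\kappa,\kappa]$. There $x=\psi_S-r+o(1)$ and $y=\psi_{-2S}+o(1)$. By Lemma 2.3, the second condition defining $A_j^+$ has probability tending to one in this model. Lemmas 2.2 and 2.3 and (4.1) then show that
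$$\Big\|\frac{\nu^+}{h\lambda}-D(x)1_{\{|x|\le X\}}\,\Pi\Big\|_{TV}\to0 .$$

We modify $\Pi$ twice, each time by $o(1)$ in total variation. This is harmless because the weight $D(x)1_{\{|x|\le X\}}$ is bounded.

First, we delete the drift of $\eta$ outside $[-S/2,S/2]$. The expected squared $L^2$ norm of the deleted drift is at most $C\kappa^2e^{-S}$, so the Cameron–Martin formula applies.

Second, let
$$G=c_S\int_{S/2}^Se^{t-S}dv_t,\qquad G'=\int_{-2S}^{-S/2}e^{-t-2S}dv_t,$$
where $c_S\to1$ makes the variance of $G$ equal to $1/2$. Condition on $\psi_0$, $v$, $\beta$, and on $w$ in $[-S/2,S/2]$. This determines the modified $\eta$. By (2.3), $x$ and $y$ are then independent and Gaussian, with variances tending to $1/2$ and with means $-r-G+o_P(1)$ and $G'+o_P(1)$. We may therefore replace them by $-r-G+\zeta$ and $G'+\zeta'$, where $\zeta,\zeta'$ are independent $N(0,1/2)$ variables, independent of $(v,\eta)$.

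The observation now splits into three independent parts: the path $(v,\eta)$ on $[-S/2,S/2]$, the pair $(G,x)$, and a remainder. The law of the remainder is invariant under reflection, so it does not affect $J_i$.

Replacing the first part by the path on the whole line can only decrease $J_i$. On the whole line, $\eta(f_0)$ is a fixed nonzero multiple of $\psi_0$ plus a Gaussian variable. That variable, $v$ and the $\eta_k$, $k\ge1$, are jointly independent of $\psi_0$. Since $\kappa\to\infty$, we may replace $\eta(f_0)$ by an independent uniform variable at a cost $o(1)$ in total variation. We discard it, together with the part of $v$ orthogonal to all the $e_k$. What remains is the pair $P^\pm$.

For the second part, use the identity
$$\tfrac12x^2-G^2-(x+r+G)^2=-\tfrac12(x+2G)^2-2r(x+G)-r^2 .$$
In the coordinates $b=4r(x+G)$ and $u=x+2G$, the law of $(G,x)$ weighted by $D(x)$ is therefore
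$$\frac{e^{-r^2}}{4\pi}\,e^{-b/2}\,db\otimes\Phi(du).$$
The reflection changes the signs of $b$ and $u$. Removing the restriction $|x|\le X$ by monotone convergence, we obtain
$$\liminf_{X\to\infty}\ \liminf_{\varepsilon\to0}\frac{J_i(\nu^+,\nu^-)}{h\lambda}\ge e^{-r^2}R_i. \tag{4.4}$$

Finally, $0\le\mathcal L_i\le1$ implies
$$\mathbb E\mathcal L_i(\tilde\theta-\theta_T)\ge\sum_j\mathbb E[\mathcal L_i(\tilde\theta-\theta_T);A_j]-\sum_{j<k}\mathbb P(A_j\cap A_k).$$
We insert (4.2)–(4.4) and let $r\to0$. This proves the following theorem.

**Theorem 4.1.** *Suppose that $T/\kappa\to\infty$ and $\lambda T\to0$. Uniformly over all functions $\tilde\theta$ of $Y$, $\varphi_0$, and $\varphi_T$ modulo $2\pi$,*
$$\mathbb E\,\mathcal L_i(\tilde\theta-\theta_T)\ge(R_i-o(1))\,\lambda T,\qquad i=1,2 .$$

## 5 A Corrected Phase-Locked Loop

We now construct causal estimators that match Theorem 4.1. They depend on $r_0,b_0>0$ and on an integer $m$. Choose $r\in(r_0/e,r_0]$ so that $S$ is an integer. Let
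$$\chi_1(u)=1_{\{u<0\}},\qquad \chi_2(u)=\frac1{1+e^u},\qquad \Xi(s)=\log\cosh s-\log\cosh(1-s).$$
The function $\Xi(s)=\int_0^1\cos\alpha(t-s)\,dt$ has a positive derivative, and $\Xi(1)=-\Xi(0)=\log\cosh1$.

**Algorithm 1.** Fix $i\in\{1,2\}$. In the window at each integer time $j\ge2S$, proceed as follows.

1. Check that $\Xi(0)<\xi_1-\xi_0<\Xi(1)$ and that $\xi_{k+1}-\xi_k\le\Xi(0)$ for $k=1,\dots,S-1$.
2. Check that $\xi_t-\xi_0\le3-t$ and $|\hat\theta_t-\hat\theta_0|\le\varepsilon^{1/3}$ for all $t\in[0,S]$.
3. Put $\hat s=\Xi^{-1}(\xi_1-\xi_0)$, $G=\int_0^Se^{t-S}dv_t$ and $\hat b=-4re^{\hat s}G$. Check that $|\hat b|\le b_0$.
4. Let $\mathcal E_j$ be the event that all the checks succeed. Outside $\mathcal E_j$, set $Z_j=0$.
5. On $\mathcal E_j$, compute $\hat\ell$ from (3.3), using
$$\hat v_k=\int_Ie_k(t-\hat s)\,dv_t,\qquad\hat\eta_k=\frac1{\sqrt\varepsilon}\int_If_k(t-\hat s)\big(d\xi_t-\cos\alpha(t-\hat s)\,dt\big).$$
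Set $Z_j=2\pi\big(1_{\{\hat b>0\}}-\chi_i(\hat\ell-\hat b)\big)$, except that $Z_j=0$ if $\hat b\in\{0,\hat\ell\}$.

The integrals are defined pathwise, by integration by parts. The estimator is
$$\tilde\theta_T=\hat\theta_T+\Sigma_T,\qquad\Sigma_T=\sum_{2S\le j\le T-S}Z_j .$$
Note that $|Z_j|\le2\pi$ and that $Z_j$ changes sign under reflection, so $\mathbb EZ_j=0$. When $i=1$, $Z_j$ is a multiple of $2\pi$.

A correction made when the loop is not near its unstable point would create a slip. The next lemma controls such false alarms. We drop the index $j$ and write $\Delta=g(\varphi_S)-g(\varphi_{-2S})$.

**Lemma 5.1.** *For fixed $r_0,b_0$ and small $\varepsilon$, uniformly in $z$,*
$$\mathbb E^{Q_z}[H^{5/4};\mathcal E]\le C,\qquad\mathbb E^{Q_z}|\Delta|^{10}\le C,\qquad\mathbb P(\mathcal E\mid\varphi_0=z)\le e^{-c/\varepsilon}.$$

**Theorem 5.1.** *Let $i\in\{1,2\}$ and $\delta>0$. There are $r_0,b_0,m$ such that, for small $\varepsilon$ and all $T>0$,*
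$$\mathbb E(M_T-\Sigma_T)^2\le4\pi^2(R_i+\delta)\,\lambda T+C\kappa\lambda .$$

*Proof.* We first reduce the problem to one window. The increments of $M$ after the window are orthogonal to $Z_j$. By reversibility, the increment of $M$ before the window has mean zero given $\varphi_{-2S}$ modulo $2\pi$, so it is also orthogonal to $Z_j$. Hence $\mathbb E[M_TZ_j]=\mathbb E[\Delta Z]$.

Lemmas 2.2 and 5.1 give $\mathbb P(\mathcal E)\le C\lambda$. By the first check, $Z_jZ_k=0$ for $0<k-j<S$. For $S\le k-j\le\varepsilon^{-2}$, the Markov property and the last bound of Lemma 5.1 give $|\mathbb EZ_jZ_k|\le C\lambda e^{-c/\varepsilon}$. Larger gaps are covered by Lemma 2.1(b). Thus $\sum_{k>j}|\mathbb EZ_jZ_k|=o(\lambda)$, and
$$\mathbb E(M_T-\Sigma_T)^2=\mathbb EM_T^2+N_T\big(\mathbb E[Z^2-2Z\Delta]+o(\lambda)\big), \tag{5.1}$$
where the number $N_T$ of terms in $\Sigma_T$ satisfies $|N_T-T|\le3S+1$.

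We evaluate the last expectation by Lemma 2.2, along a subsequence on which $r$ converges. By reflection, it suffices to integrate over $z=\alpha(-s)\in(0,\pi)$ and double the result. By Lemma 5.1 and Hölder's inequality, $(Z^2-2Z\Delta)H$ is bounded in $L^{10/9}(Q_z)$ uniformly in $z$. We therefore need only its limit in distribution for fixed $s\notin\{0,1\}$. By Lemma 2.3, we may compute this limit in the linear model with $\psi_0=0$.

In that model, $\sqrt\varepsilon\sup_I|\eta|$ and $\varepsilon^{1/6}\sup_I|v|$ tend to zero in probability. If $s\notin[0,1]$, the first check fails with probability tending to one. Suppose that $s\in(0,1)$. Then $\Xi(s-k)\le\Xi(s-1)<\Xi(0)$ for $k\ge1$, and
$$\int_0^\infty(1+\cos\alpha(t-s))\,dt=\log(1+e^{2s})<3 .$$
So the first two checks succeed with probability tending to one, and $\hat s-s=O_P(\sqrt\varepsilon)$.

By Taylor's formula and the orthogonality of $f_k$ to $\operatorname{sech}^2$,
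$$\frac1{\sqrt\varepsilon}\int_If_k(t-\hat s)\big(\cos\alpha(t-s)-\cos\alpha(t-\hat s)\big)\,dt=O_P(e^{-S}+\sqrt\varepsilon).$$
The functions $e_k,f_k$ and their derivatives decay exponentially. Integration by parts thus shows that replacing $\hat s$ by $s$ in the remaining integrals costs $o_P(1)$. Recentering (2.3) at $s$, we conclude that $(\hat v_k,\hat\eta_k)_{k\le m}$ converges in law to the first $m$ pairs under $P^+$.

Put $u=re^s$ and $x=(\varphi_S-\pi)/\sqrt\varepsilon$. By (2.3),
$$x=-u-G+\zeta+o_P(1),\qquad\zeta=\int_0^Se^{t-S}dw_t .$$
In the limit, $G$ and $\zeta$ are independent $N(0,1/2)$ variables. They are also independent of the $m$ pairs, because the variables are jointly Gaussian and their covariances vanish. Furthermore,
$$\Delta=2\pi\Phi(x)+o_P(1),\qquad H=(1+e^{2s})e^{x^2/2}(1+o_P(1)).$$
Since $|dz|=\operatorname{sech}s\,ds$, the weight $a_\varepsilon H\,|dz|$ is asymptotic to $\lambda u\,e^{x^2/2}(2\pi)^{-1/2}ds$. Now
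$$\tfrac12x^2-G^2-(x+u+G)^2=-\tfrac12(x+2u+2G)^2+2uG+u^2 .$$
Under this weight, $b=-4uG$ therefore has density $(4\pi)^{-1}e^{u^2-b/2}$, and $x$ given $b$ is $N(b/(2u)-2u,1)$.

Write $\chi=\chi_i(\ell_m-b)$ and $d=1_{\{b>0\}}-\chi$. The discontinuities of $d$ form a null set. We obtain
$$\frac{\mathbb E[Z^2-2Z\Delta]}{\lambda}\to8\pi^2\int_0^1e^{u^2}\int_{|b|\le b_0}\Big(d^2-2d\,\Phi\Big(\frac{b/(2u)-2u}{\sqrt2}\Big)\Big)\,d\Lambda^+\,ds .$$
As $r\to0$, the right side tends to $8\pi^2\int_{|b|\le b_0}(\chi^2-1_{\{b>0\}})\,d\Lambda^+$. As $b_0\to\infty$, this tends to $8\pi^2\int\chi^2d\Lambda^+-4\pi$. The term $-4\pi$ cancels $\mathbb EM_T^2/(\lambda T)$ in (5.1).

Finally, the substitution $t=b-\ell_m$ gives
$$\int\chi^2\,d\Lambda^+=\frac{\rho_m}{4\pi}\int e^{-t/2}\chi_i(-t)^2\,dt .$$
The last integral is $2$ for $i=1$ and $\pi/2$ for $i=2$. In both cases $8\pi^2\int\chi^2d\Lambda^+=4\pi^2R_i\,\rho_m/\rho$. Choosing $m$ large, then $b_0$ large, then $r_0$ small completes the proof. ∎

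## 6 Optimal Slip Rates

We can now state the main results. Each of them remains true if the infimum or supremum is restricted to causal estimators.

**Theorem 6.1.** *Consider the model (2.1) as $\varepsilon\to0$.*

*(1) If $T/\log(1/\varepsilon)\to\infty$ and $Te^{-2/\varepsilon}\to0$, then*
$$p_\varepsilon(T)\sim\frac\rho\pi\,T\,e^{-2/\varepsilon}.$$

*(2) If $L\ge\varepsilon^{-4}$ and $Le^{-2/\varepsilon}\to0$, then*
$$\mathcal T_\varepsilon(L)\sim\frac\pi\rho\,e^{2/\varepsilon}.$$

*Proof.* **(1)** The lower bound is Theorem 4.1. For the upper bound, use Algorithm 1 with $i=1$. Almost surely, $|\tilde\theta_T-\theta_T|\ge\pi$ implies $|2\pi n(\varphi_T)-\Sigma_T|\ge2\pi$. Lemma 2.1(a) gives $\|2\pi n(\varphi_T)-M_T\|_2\le2\pi\sqrt\lambda$. By Theorem 5.1 and Chebyshev's inequality,
$$\mathbb P\big(2\pi n(\varphi_T)\ne\Sigma_T\big)\le(R_1+\delta+o(1))\,\lambda T, \tag{6.1}$$
and $\delta$ is arbitrary.

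**(2)** Let $K_k=[kL+\varepsilon^{-3},(k+1)L]$ for $k\ge0$, and let $\omega_\varepsilon=e^{-1/(6\varepsilon^2)}$.

For the upper bound, give the estimator $\varphi_0$, the values of $\varphi$ modulo $2\pi$ at the endpoints of all the $K_k$, and the increments of $\varphi$ over the gaps between them. Given this information and $Y$, the increments of $\varphi$ over the $K_k$ are independent, and each lies in a known coset of $2\pi\mathbb Z$. Let $1-\pi_k$ be the largest conditional atom of the $k$th increment. Then $\pi_k$ is a functional of $K_k$. By stationarity and Theorem 4.1, $\mathbb E\pi_k\ge(R_1-o(1))\lambda L$.

On $\{\tau_L>NL\}$, the estimator identifies the first $N$ increments exactly. Lemma 2.1(b) therefore gives
$$\mathbb P(\tau_L>NL)\le\mathbb E\prod_{k<N}(1-\pi_k)\le\big[(1+\omega_\varepsilon)(1-\mathbb E\pi_0)\big]^N .$$
Summing over $N$ yields $\lambda\,\mathbb E\tau_L\le1/R_1+o(1)$.

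For the lower bound, run Algorithm 1 with $i=1$ separately on each $K_k$, and add all completed corrections to $\hat\theta$. Let $F_k$ be the event that the corrections on $K_k$ do not sum to the increment of $2\pi n(\varphi)$ over $K_k$. By (6.1), $\mathbb P(F_k)\le(R_1+2\delta)\lambda L$ for small $\varepsilon$. By Lemma 2.1(a), $n(\varphi)$ takes different values at the two ends of a gap with probability $O(\lambda\varepsilon^{-3})=o(\lambda L)$. Using Lemma 2.1(b) again,
$$\mathbb P(\tau_L>NL)\ge\big[(1-\omega_\varepsilon)(1-(R_1+2\delta)\lambda L)\big]^N-N\,o(\lambda L).$$
Hence $\liminf\mathbb P(\lambda\tau_L>t)\ge e^{-(R_1+2\delta)t}$ for every $t>0$. Fatou's lemma finishes the proof. ∎

**Theorem 6.2.** *As $\varepsilon\to0$, both $\liminf_{T\to\infty}V_\varepsilon(T)/T$ and $\limsup_{T\to\infty}V_\varepsilon(T)/T$ are asymptotic to $\pi^2\rho\,e^{-2/\varepsilon}$.*

*Proof.* Let $L=1/\varepsilon$, and reveal $\varphi_{kL}$ modulo $2\pi$ for all $k\ge0$. Given these values and $Y$, the increments of $\varphi$ over the blocks $[kL,(k+1)L]$ are independent, so their conditional variances add. By stationarity and Theorem 4.1, each has expected conditional variance at least $4\pi^2(R_2-o(1))\lambda L$. Thus $V_\varepsilon(T)\ge\lfloor T/L\rfloor(\pi^2\rho-o(1))\lambda L$, with $o(1)$ independent of $T$.

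Conversely, Algorithm 1 with $i=2$ satisfies $|\tilde\theta_T-\theta_T|\le|M_T-\Sigma_T|+2\pi$. Theorem 5.1 gives the matching upper bound. ∎

**Remark 6.1.** We compare these results with Ezri, Bobrovsky and Schuss (2008), who treat the same model. They show that the excess noise energy of a path displaced from the true phase by a function $f$ is Gaussian with mean $E$ and variance $4\varepsilon E$, where $E=\int(4\sin^2(f/2)+f'^2)\,dt$. For a full cycle the minimum of $E$ is $16$. Their formal argument evaluates this Gaussian law at $-E$ and obtains $e^{-8/\varepsilon}$. However, the displaced path is preferred as soon as the excess is negative, and that event has exponential order $e^{-2/\varepsilon}$. Independent slips at the rate $e^{-8/\varepsilon}$ would make the mean squared error grow at a rate of that exponential order, which Theorem 6.2 excludes for every smoother.

**Remark 6.2.** The first time at which $|\tilde\theta-\theta|\ge\pi$ is at most $\tau_L$. The upper bound in Theorem 6.1(2) therefore also holds under continuous monitoring. Attainment is asserted only at the monitoring times, since Algorithm 1 repairs a slip after a delay of order $\log(1/\varepsilon)$.

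## Appendix A. Proofs

#### Proof of Lemma 2.1

(a) The function $g$ solves $\varepsilon g''=g'\sin z$. Hence $M$ is a martingale and
$$\mathbb EM_T^2=2\varepsilon T\int g'^2\,d\mu=2\varepsilon T/I_0^2 .$$
For $|u|\le\pi$ we have $g(\pi+u)=2\pi\mu((-\pi,u])$, so the normal approximation follows from Laplace's method.

For $0\le u\le u'\le\pi$,
$$\cos u-\cos u'-1+\cos(u'-u)=4\sin\tfrac{u'-u}2\,\cos\tfrac{u'}2\,\sin\tfrac u2\ge0 .$$
Therefore $g(\pi-u)=2\pi\mu((u,\pi])\le\pi e^{-(1-\cos u)/\varepsilon}$. Squaring and integrating gives $\int_{-\pi}^\pi g^2d\mu\le\pi^2\lambda$.

(b) Since $\mu$ decreases on $[0,\pi]$,
$$\int_0^\pi(f(z)-f(0))^2\mu(z)\,dz\le\int_0^\pi z\,\mu(z)\int_0^zf'(u)^2\,du\,dz\le\frac{\pi^2}2\int_0^\pi f'^2\,d\mu .$$
The same bound holds on $[-\pi,0]$. The Dirichlet form is $\varepsilon\int f'^2d\mu$, so the spectral gap is at least $2\varepsilon/\pi^2\ge\varepsilon/5$. This gives the first bound.

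On $[0,1]$, the density of the law of $\varphi$ with respect to the driftless diffusion is
$$\exp\Big(\frac{\cos\varphi_1-\cos\varphi_0}{2\varepsilon}+\int_0^1\Big(\frac{\cos\varphi}2-\frac{\sin^2\varphi}{4\varepsilon}\Big)dt\Big)\le e^{1/\varepsilon+1/2}.$$
Since $\mu\ge\lambda/2\pi$, the transition density on the circle satisfies $p_1(z,z')/\mu(z')\le e^{4/\varepsilon}$. Together with the spectral gap and reversibility, this yields
$$|p_t(z,z')/\mu(z')-1|\le e^{4/\varepsilon-\varepsilon(t-2)/5},\qquad t\ge2,$$
and the second bound follows.

(c) The generator maps $e^{-\cos z/\varepsilon}$ to $\cos z\;e^{-\cos z/\varepsilon}$. ∎

#### Proof of Lemma 2.2

Given $\varphi_0=z$, reversibility shows that $(\varphi_t)_{t\ge0}$ and $(\varphi_{-t})_{t\ge0}$ are independent diffusions with drift $-\sin\varphi$. Under $Q_z$, the backward part has the same law, and the forward part has drift $+\sin\varphi$. By Girsanov's theorem and Itô's formula, the density on $[0,S]$ is
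$$\exp\Big(-\frac1\varepsilon\int_0^S\sin\varphi\,d\varphi\Big)=\exp\Big(\frac{\cos\varphi_S-\cos z}\varepsilon+\int_0^S\cos\varphi\,dt\Big)=e^{-(1+\cos z)/\varepsilon-S}H .$$
Under $Q_z$,
$$d\hat\theta-\tfrac12(\sin\varphi\,dt-d\varphi)=\tfrac12\sqrt\varepsilon\,(dw+dv),$$
and $w+v$ is independent of $\varphi$. By (2.2), the conditional law of the increments of $(\xi,\hat\theta)$ given $\varphi$ is thus the same under both measures. It remains to integrate against $\mu$. ∎

#### Proof of Lemma 2.3

In the linear model,
$$d\psi=-\tanh(t-s)\,\psi\,dt+dw-dv,\qquad\mathbb E\psi_t^4\le C(1+\psi_0^4).$$
Condition on $v$. On each half-line, both models are then equations for $(\psi,\eta)$ driven by $(w,\beta)$. By Taylor's formula, each of the two drifts under $Q_z$ differs from its linear counterpart by at most $\sqrt\varepsilon\psi^2/2$. By Girsanov's theorem, the relative entropy of the linear law with respect to the nonlinear one is at most $(\varepsilon/4)\int_I\mathbb E\psi_t^4\,dt$. Pinsker's inequality gives the first assertion.

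For the second, the centered process solves the linear equation from zero and has bounded variance. By Gronwall's inequality, its supremum over each unit interval has a bounded fourth moment. The window is covered by $O(S)$ such intervals. ∎

#### Proof of Lemma 5.1

*First bound.* On $\mathcal E$, the second check gives
$$\int_0^t(1+\cos\varphi_u)\,du\le3-\sqrt\varepsilon\beta_t,\qquad t\le S. \tag{A.1}$$
All exponential moments of $\sqrt\varepsilon\beta_S$ are bounded. By Hölder's inequality, it therefore suffices to bound $\mathbb E^{Q_z}[\Psi;\mathcal E]$, where
$$\Psi=\exp\Big(\frac{3(1+\cos\varphi_S)}{2\varepsilon}\Big).$$
Let $\delta=1/200$, and define
$$\tau=\inf\{t\ge0:1+\cos\varphi_t\le\delta\},\qquad\tau'=\inf\{t\ge\tau:1+\cos\varphi_t\ge10\delta\}.$$
Fix $t_1>3/\delta$ with $(\delta t_1-3)^2\ge8t_1$. We distinguish three cases.

*Case 1: $\tau>t_1$.* By (A.1), this event intersected with $\mathcal E$ has probability at most $e^{-4/\varepsilon}$. Since $\Psi\le e^{3/\varepsilon}$, its contribution tends to zero.

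*Case 2: $\tau\le t_1$ and $\tau'\le S$.* Let $\vartheta=\varphi+\sqrt\varepsilon v$, so that $d\vartheta=\sin\varphi\,dt+\sqrt\varepsilon\,dw$. Stop at the first time when $\sqrt\varepsilon|v|>\varepsilon^{1/3}$. On $\mathcal E$ this time is at least $S$. Before it, for $0<q\le2$, the drift of $\exp(q(1+\cos\vartheta)/\varepsilon)$ divided by its value is
$$-\frac q\varepsilon\sin\vartheta\sin\varphi+\frac{q^2}{2\varepsilon}\sin^2\vartheta-\frac q2\cos\vartheta\le3\varepsilon^{-2/3}.$$
Note that $S\varepsilon^{-2/3}=o(1/\varepsilon)$. Optional stopping with $q=2$ bounds the conditional probability of reaching $\tau'$ from $\tau$, before stopping and before $S$, by $e^{(-18\delta+o(1))/\varepsilon}$. Optional stopping with $q=3/2$ bounds the subsequent conditional expectation of $\Psi1_{\mathcal E}$ by $e^{(15\delta+o(1))/\varepsilon}$. The product tends to zero.

*Case 3: $\tau\le t_1$ and $\tau'>S$.* On $[\tau,\tau']$, let $\omega=\cot(\varphi/2)$. Then $\omega^2\le10\delta$ and $1+\cos\varphi\le2\omega^2$. Itô's formula gives
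$$d\omega=-\omega\,dt-\tfrac12\sqrt\varepsilon\,(1+\omega^2)(dw-dv)+\tfrac12\varepsilon\,\omega(1+\omega^2)\,dt .$$
Since $e^{\tau-S}\le C\sqrt\varepsilon$, we obtain $2\omega_S/\sqrt\varepsilon=G-N+O(1)$, where
$$N=\int_0^{\tau\wedge S}e^{t-S}dv_t+\int_{\tau\wedge S}^{\tau'\wedge S}e^{t-S}\big((1+\omega^2)\,dw_t-\omega^2dv_t\big).$$
The quadratic variation of this stochastic integral is at most $\frac12(1.05^2+0.05^2)<0.6$. Hence $Q_z(|N|>u)\le2e^{-u^2/1.2}$. On $\mathcal E$ we have $|G|\le b_0/(4r)$, so $\Psi\le\exp(\frac34(|N|+C)^2)$. Since $3/4<1/1.2$, the contribution is bounded.

*Second bound.* We have $|\Delta|\le|\varphi_S-z|+|\varphi_{-2S}-z|+2\pi$. In either direction of time, a displacement of $3\pi$ includes a passage from a stable to an unstable point of the drift. By Lemma 2.1(c), shifted by $\pi$ for the forward part, such a passage has probability at most $e^{2S}\lambda$. The displacement is also at most $2S+\sqrt\varepsilon|w-v|$, evaluated at the end of the window. The Cauchy–Schwarz inequality gives the claim.

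*Third bound.* Lemma 2.2 and the first bound give $\mathbb P(\mathcal E\mid\varphi_0=z)\le Ce^{-(1+\cos z)/\varepsilon}$. This suffices when $\langle z-\pi\rangle\ge0.1$. Otherwise, Gronwall's inequality shows that $\langle\varphi_t-\pi\rangle\le1/2$ on $[0,1]$, except with probability $e^{-c/\varepsilon}$. In that case $\xi_1-\xi_0\le-0.87+\sqrt\varepsilon\beta_1$, whereas the first check requires $\xi_1-\xi_0>\Xi(0)>-0.44$. This again has probability at most $e^{-c/\varepsilon}$. ∎
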